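# A short proof of the convergence and quantization theorem for the hyperbolic elastic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlierf proved that the elastic flow of closed or clamped curves in the hyperbolic plane subconverges smoothly away from finitely many points, and that each of these points costs energy at least 8. We give a short, self-contained proof. It rests on two pointwise inequalities for curves in the Poincaré disk. They give an explicit bound on Euclidean length, and a single estimate that yields both the finiteness of the singular set and the cost of each singular point.

## 1. The theorem and its earlier proof

Let $\mathbb D=\{z\in\mathbb C:|z|<1\}$ carry the hyperbolic metric $\rho^{-2}|dz|^2$, where
$$\rho=\tfrac12(1-|z|^2).$$
The symbols $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are Euclidean. For a smooth immersed curve in $\mathbb D$, let $s$, $\nu$ and $\kappa$ be its hyperbolic arclength, unit normal and signed curvature. Its hyperbolic length, Euclidean length and elastic energy are
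$$\ell=\int ds,\qquad L=\int\rho\,ds,\qquad \mathcal E=\int\kappa^2\,ds .$$
The $L^2(ds)$-gradient of $\mathcal E$ is $\nabla\mathcal E=G\nu$, where
$$G=2\kappa_{ss}+\kappa^3-2\kappa .$$
A curve with $G=0$ is an *elastica*. It is *asymptotically geodesic* if $\kappa=\pm2\operatorname{sech}(s-s_0)$ for some $s_0$.

Let $I=\mathbb R/2\mathbb Z$ (the *closed case*) or $I=[-1,1]$ (the *clamped case*). An *elastic flow* is a smooth family of immersions $\gamma:[0,\infty)\times I\to\mathbb D$ with $\partial_t\gamma=-\nabla\mathcal E(\gamma)$. In the clamped case we also require $\gamma(t,\pm1)$ and $\partial_s\gamma(t,\pm1)$ to be independent of $t$.

**Theorem** (Schlierf [S1, Theorems 1.1 and 1.2]). *Let $\gamma$ be an elastic flow with initial energy $E_0$, and let $t_n\to\infty$. There are isometries $\phi_n$ of $\mathbb D$ such that*
$$\inf_n L(\phi_n\circ\gamma(t_n))>0,\tag{1}$$
*and in the clamped case one can take $\phi_n=\mathrm{id}$. For any isometries satisfying (1), let $c_n:I\to\mathbb D$ be the reparametrization of $\phi_n\circ\gamma(t_n)$ with constant Euclidean speed. After passing to a subsequence, the following hold.*

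1. *The curves $c_n$ converge uniformly to some $c_\infty\in C^0(I,\overline{\mathbb D})$. The set $Z=\{|c_\infty|=1\}$ has a finite number $m\ge0$ of points and contains no endpoint of $I$.*
2. *On $I\setminus Z$ the convergence is in $C^\infty_{\rm loc}$, and $c_\infty$ is a smooth immersion with $\nabla\mathcal E(c_\infty)=0$.*
3. *$\mathcal E(c_\infty|_{I\setminus Z})\le E_0-8m$.*
4. *If $m\geq1$, then on each component of $I\setminus Z$ the curve $c_\infty$ is a geodesic or an asymptotically geodesic elastica.*

### Previous work

Dall'Acqua and Spener [DS] proved global existence and uniform curvature bounds for the closed flow. The clamped bounds are in [S2]. Müller and Spener [MS] showed that the closed flow converges below energy 16 and that this threshold is sharp.

To my knowledge, [S1] contains the only previous proof of the theorem. The later related papers [E, S3, DMRS] concern the Willmore flow. Taking the curvature bounds as given, the proof in [S1] has three main parts.

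* **The cost 8** is imported from [S2, Lemma 2.4], which builds on Eichmann and Grunau [EG]. That lemma requires both ends of an arc to stay away from the ideal boundary. It therefore bounds only the number of *components* of $Z$.
* **Each component of $Z$ is a point** [S1, Lemma 2.5 to Corollary 2.10, and the appendix]. This uses the half-plane model, Gauss–Bonnet for surfaces of revolution, a BV compactness argument after Choksi and Veneroni [CV], and a count of the oscillations of curves near the boundary.
* **The Euclidean length is bounded** [S1, Theorem 3.5]. This is proved by contradiction. It uses the two preceding parts, a diagonal limit of infinite length, and the Langer–Singer classification of elastica [LS].

### What is new

We replace all three parts by two estimates for a single arbitrary curve, each proved in a few lines.

* Lemma 1 gives $L\le\mathcal E/4$ for closed curves and $L\le \mathcal E/4+2$ for arcs.
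* Lemma 2 is a quantitative form of the cost 8 with *no condition on the position of the ends of the arc*. It therefore counts the points of $Z$ directly.

The general classification of elastica is not needed either.

Two ideas are borrowed. Inequality (A) below is a disk analogue of the half-plane identity relating elastic and Willmore energy [BG]. In the disk an extra term appears, and its integral is four times the Euclidean length. The idea of obtaining the number 8 from two tangents almost orthogonal to the boundary comes from [EG, S2].

Sections 2 and 3 contain the new argument. Section 4 proves the known curvature bounds, which [S1] cites. Thus we rely only on standard formulas for curves, the Arzelà–Ascoli theorem, ODE uniqueness and the one-dimensional Gagliardo–Nirenberg inequalities.

## 2. Estimates for a single curve

Let $c:[\alpha,\beta]\to\mathbb D$ be an immersion with Euclidean unit tangent $T=e^{i\theta}$. We regard $\rho$ as a function along $c$, so $c_s=\rho T$ and $\nu=\rho\, iT$. The Euclidean gradient of $\rho$ at $c$ is $-c$. Its tangential and normal components are
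$$p=-\langle c,T\rangle,\qquad q=-\langle c,iT\rangle .$$
In particular $|p|,|q|<1$. From $c_s=\rho T$ and $T_s=\theta_s\,iT$ we get
$$p^2+q^2=1-2\rho,\qquad(\log\rho)_s=p,\qquad p_s+\rho=q\,\theta_s.\tag{2}$$

A curve of Euclidean curvature $k$ has curvature $e^{-f}(k-\partial_{iT}f)$ in the metric $e^{2f}|dz|^2$. Here $f=-\log\rho$ and $\rho k=\theta_s$, so
$$\kappa=\theta_s+q.\tag{3}$$
Now $(\theta_s+q)^2\ge4q\theta_s$ and $(\theta_s+q)^2\ge2q\theta_s+q^2$. By (2) and (3), these inequalities read
$$\kappa^2\ \ge\ 4p_s+4\rho,\tag{A}$$
$$\kappa^2\ \ge\ 2p_s+1-p^2.\tag{B}$$

**Lemma 1.** *We have $4L(c)+4\big(p(\beta)-p(\alpha)\big)\le\mathcal E(c)$. In particular $L(c)\le\mathcal E(c)/4+2$, and $L(c)\le\mathcal E(c)/4$ if $c$ is a smooth closed curve.*

*Proof.* Integrate (A) with respect to $s$. ∎

**Lemma 2.** *Suppose that $x\in(\alpha,\beta)$ divides $c$ into two arcs, each of Euclidean length at least $d$, where $d>\rho(x)$. Then*
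$$\mathcal E(c)\ \ge\ 8-\frac{96}{\Lambda},\qquad\text{where }\Lambda=\log\frac{d}{\rho(x)} .$$

*Proof.* We may assume $\mathcal E(c)\le8$. Integrating (B) then gives $\int(1-p^2)\,ds\le12$.

Measure $s$ from $x$, and write $\max_{[x,\beta]}p=1-\varepsilon$, so that $\varepsilon>0$. On $[x,\beta]$ we have $\varepsilon(1+p)\le1-p^2$. Hence, by (2), at every point of $[x,\beta]$,
$$s+\log\frac{\rho}{\rho(x)}=\int_0^s(1+p)\,ds'\le\frac{12}{\varepsilon},\qquad\text{that is,}\qquad \rho\le\rho(x)\,e^{12/\varepsilon}e^{-s}.$$
Integrating in $s$ gives $d\le\rho(x)e^{12/\varepsilon}$, so $\varepsilon\le12/\Lambda$. Thus some $y_+\in[x,\beta]$ has $p(y_+)\ge1-12/\Lambda$.

Reversing the orientation changes the sign of $p$. So the same argument gives $y_-\in[\alpha,x]$ with $p(y_-)\le-1+12/\Lambda$. Integrating (A) over $[y_-,y_+]$ yields
$$\mathcal E(c)\ge4\big(p(y_+)-p(y_-)\big)\ge8-96/\Lambda.\qquad∎$$

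## 3. Proof of the theorem

Write $\kappa_j=\partial_s^j\kappa$, and let $\|\cdot\|_r$ be the norm of $L^r(ds)$. The flow enters only through the following known facts, proved in Section 4.

**Proposition 3.** *Along an elastic flow, $\mathcal E\le E_0$ and $\ell\ge\ell_0$ for a constant $\ell_0>0$. For every $j\geq 0$, the norms $\|\kappa_j\|_2$ and $\|\kappa_j\|_\infty$ are bounded in time. Moreover $\|G\|_2\to0$ as $t\to\infty$.*

All these quantities are invariant under isometries and reparametrizations.

**Step 1: the uniform limit.** By (2), $|(\log\rho)_s|\le1$. So every immersion $c$ of $[-1,1]$ satisfies
$$L(c)\ge\rho(c(-1))\int_0^{\ell(c)}e^{-s}\,ds=\rho(c(-1))\,\big(1-e^{-\ell(c)}\big).\tag{4}$$
In the closed case, choose $\phi_n$ mapping $\gamma(t_n,-1)$ to $0$. In the clamped case this point is fixed, and we take $\phi_n=\mathrm{id}$. Since $\ell\ge\ell_0$, (4) gives (1).

Now let $\phi_n$ be any isometries satisfying (1). The speeds $\lambda_n=|\partial_xc_n|=L(c_n)/2$ are bounded away from $0$ by (1), and bounded above by Lemma 1. By Arzelà–Ascoli we can pass to a subsequence along which $\lambda_n\to\lambda>0$ and $c_n\to c_\infty$ uniformly. In the clamped case $\gamma(t_n,\pm1)$ are fixed, so for $\phi_n=\mathrm{id}$ we have $\pm1\notin Z$. To fix the scope of the statement: in the clamped case we always take $\phi_n=\mathrm{id}$, as in [S1], and the freedom to choose $\phi_n$ concerns the closed case only.

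**Step 2: counting singular points.** Let $x_1,\dots,x_m$ be any distinct points of $Z$. Choose $\delta>0$ so small that the intervals $J_j=[x_j-\delta,x_j+\delta]$ are disjoint subintervals of $I$. Both halves of $c_n|_{J_j}$ have Euclidean length $\lambda_n\delta\to\lambda\delta>0$, while $\rho(c_n(x_j))\to0$. Lemma 2 gives $\liminf_n\mathcal E(c_n|_{J_j})\ge8$ for each $j$. Therefore
$$0\le\limsup_{n\to\infty}\mathcal E\big(c_n|_{I\setminus\bigcup_jJ_j}\big)\le E_0-8m.\tag{5}$$
So $Z$ has at most $E_0/8$ points, which proves assertion 1. From now on, $Z=\{x_1,\dots,x_m\}$.

**Step 3: smooth convergence.** Along $c_n$ we have $\partial_x=\lambda_n\rho^{-1}\partial_s$. Using (3),
$$\partial_xc_n=\lambda_nT,\qquad\partial_xT=\frac{\lambda_n}{\rho}\big(\kappa+\langle c_n,iT\rangle\big)\,iT,\qquad\partial_x\kappa_j=\frac{\lambda_n}{\rho}\,\kappa_{j+1}.$$
By induction, each derivative $\partial_x^kc_n$ is a fixed polynomial in $\lambda_n$, $\rho^{-1}$, the components of $c_n$ and $T$, and finitely many $\kappa_j$.

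On a compact interval $K\subset I\setminus Z$, the function $\rho^{-1}$ along $c_n$ is bounded uniformly in $n$. By Proposition 3, so is each $\partial_x^kc_n$. Hence $c_n\to c_\infty$ smoothly on $K$, and $|\partial_xc_\infty|=\lambda>0$ there. Since $\|G\|_2\to0$ along the flow, $c_\infty$ satisfies $G=0$ on $K$. This proves assertion 2.

Passing to the limit in (5), and then letting $\delta\to0$, proves assertion 3.

**Step 4: the shape of the limit.** Let $m\ge1$, and consider $c_\infty$ on a component $J$ of $I\setminus Z$. At one end of $J$ at least, $\rho\to0$. Since $|(\log\rho)_s|\le1$, this arc has infinite hyperbolic length. The function
$$H=\kappa_s^2+\tfrac14\kappa^4-\kappa^2$$
is constant on $J$, because $H_s=\kappa_sG=0$.

By Proposition 3 and Step 3, $\kappa$ is bounded on $J$ and $\kappa,\kappa_s\in L^2(J,ds)$. So $H$ is integrable over an arc of infinite length, which forces $H=0$.

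In the $(\kappa,\kappa_s)$-plane, the set $\{H=0\}=\{\kappa_s^2=\kappa^2(1-\kappa^2/4)\}$ is the union of the orbits of the three solutions $0$ and $\pm2\operatorname{sech}s$ of $G=0$. By ODE uniqueness, either $\kappa\equiv0$ or $\kappa=\pm2\operatorname{sech}(s-s_0)$ on $J$. This proves assertion 4. ∎

**Remark.** We also recover the alternative noted after Theorem 1.1 in [S1]. In the closed case, either (1) holds with $\phi_n=\mathrm{id}$, or $L(\gamma(t_n))\to0$ along a subsequence. In the second case, (4) shows that a further subsequence converges uniformly to one point of $\partial\mathbb D$.

## 4. Proof of Proposition 3

The results of this section are known [DS, S2; see also S1, Section 3]. We use the interpolation method of Dziuk, Kuwert and Schätzle [DKS], together with Lin's idea [L] of estimating time derivatives. This treats both cases at once. Constants $C$ do not depend on $t$.

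**Evolution equations.** Put $V=-G$, so that $\partial_t\gamma=V\nu$. The standard formulas for a normal variation in a surface of curvature $-1$ are (see [DS, Lemma 2.4])
$$\partial_t\,ds=-\kappa V\,ds,\qquad[\partial_t,\partial_s]=\kappa V\partial_s,\qquad\nabla_t\partial_s\gamma=V_s\nu,\qquad\partial_t\kappa=V_{ss}+(\kappa^2-1)V.\tag{6}$$
In the clamped case, the boundary conditions and the third formula give $V=V_s=0$ on $\partial I$. By the commutator formula, this property survives differentiation in $t$. So
$$u=u_s=0\ \text{ on }\partial I\qquad\text{for }u=\partial_t^kV,\quad k\ge0.\tag{7}$$
This removes all boundary terms below. In particular, (6) gives $\frac{d}{dt}\mathcal E=-\|V\|_2^2$, and hence
$$\|\kappa\|_2^2\le E_0,\qquad\int_0^\infty\|V\|_2^2\,dt\le E_0.\tag{8}$$

**Length.** If the clamped endpoints are distinct, $\ell$ is at least their distance. Otherwise, and in the closed case, the curve returns to its starting point. Its tangent $e^{i\theta}$ then cannot stay in an open half-plane. So by (3),
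$$\pi\le\int|\theta_s|\,ds\le\int(|\kappa|+1)\,ds\le\sqrt{E_0\ell}+\ell .$$
In all cases $\ell\ge\ell_0>0$.

**Weights.** Give $\kappa_j$ the weight $j+\frac12$, and give a monomial the sum of the weights of its factors. Let $\mathcal P(w)$ be the real span of the nonconstant monomials in $\kappa_0,\kappa_1,\dots$ of weight at most $w$. Then
$$\partial_s\mathcal P(w)\subset\mathcal P(w+1),\qquad V\in-2\kappa_2+\mathcal P(\tfrac32),\qquad\kappa V\in\mathcal P(3).$$
By (6) and induction on $j$,
$$\partial_t\kappa_j\in-2\kappa_{j+4}+\mathcal P(j+\tfrac72),\qquad\text{and so}\qquad\partial_t\mathcal P(w)\subset\mathcal P(w+4).$$
Fix $k\ge0$, and put $u=\partial_t^kV$, $N=4k+4$ and $a=(-2)^{k+1}$. Induction on $k$ gives
$$u\in a\kappa_{N-2}+\mathcal P(N-\tfrac52),\qquad u_{ss}\in a\kappa_N+\mathcal P(N-\tfrac12).\tag{9}$$
The terms $\kappa_{N+2}$ cancel in $u_t+2u_{ssss}$, so
$$R:=2u_t+4u_{ssss}-\kappa Vu\in\mathcal P(N+\tfrac32).$$
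The variable $\kappa_{N+1}$ already has weight $N+\frac32$. Hence $R=b\kappa_{N+1}+R'$, where $b$ is a constant and $R'\in\mathcal P(N+\frac32)$ does not involve $\kappa_{N+1}$. By (6), (7) and integration by parts,
$$\frac d{dt}\|u\|_2^2+4\|u_{ss}\|_2^2=\int uR\,ds=-b\int u_s\kappa_N\,ds+\int uR'\,ds.\tag{10}$$

**Interpolation.** Let $M\ge2$ be an integer. On an interval of length at least $\ell_0$, the Gagliardo–Nirenberg inequalities state that, for $0\le j<M$ and $r\in\{2,\infty\}$,
$$\|f^{(j)}\|_r\le C\,\|f\|_2^{1-\sigma}\big(\|f\|_2+\|f^{(M)}\|_2\big)^{\sigma},\qquad\sigma=\frac{j+\frac12-\frac1r}{M}.$$
The constant depends only on $M$ and $\ell_0$. To see this, cut the interval into pieces with lengths in $[\ell_0,2\ell_0]$ and, for $r=2$, sum using Hölder's inequality.

Put $X_M=1+\|\kappa_M\|_2$. By (8),
$$\|\kappa_j\|_2\le CX_M^{j/M}\quad(j\le M),\qquad\|\kappa_j\|_\infty\le CX_M^{(j+1/2)/M}\quad(j<M).\tag{11}$$
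Suppose that $w\le M+\frac32$ and that $P\in\mathcal P(w)$ does not involve $\kappa_{M+1}$. Each monomial of $P$ contains $\kappa_M$ at most once, and no higher derivative. Estimating a factor of highest order in $L^2$ and the others in $L^\infty$ gives
$$\|P\|_2\le CX_M^{(w-1/2)/M}.\tag{12}$$
For $w=M-\frac12$ the exponent is less than 1. So Young's inequality gives
$$X_M\le C(1+\|f\|_2)\qquad\text{for each }f\in a\kappa_M+\mathcal P(M-\tfrac12).\tag{13}$$

**Conclusion.** By (12) with $M=N$,
$$\|u\|_2\le CX_N^{1-2/N},\qquad\|u_s\|_2\le CX_N^{1-1/N},\qquad\|R'\|_2\le CX_N^{1+1/N}.$$
By (9) and (13), $X_N\le C(1+\|u_{ss}\|_2)$. So (10) yields
$$\frac d{dt}\|u\|_2^2+\|u\|_2^2\le-4\|u_{ss}\|_2^2+C\big(1+\|u_{ss}\|_2\big)^{2-1/N}\le C.\tag{14}$$
Thus $\|u\|_2$ is bounded in time. By (9) and (13) with $M=N-2$, so is $X_{4k+2}$. Since $k$ is arbitrary, (11) bounds every $\|\kappa_j\|_2$ and $\|\kappa_j\|_\infty$.

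Finally, let $h(t)=\|V\|_2^2=\|G\|_2^2$. By (14) with $k=0$ we have $h'\le C$. Hence, for $t\ge\eta>0$,
$$h(t)\le\frac1\eta\int_{t-\eta}^th(\tau)\,d\tau+C\eta .$$
By (8), the integral tends to $0$ as $t\to\infty$. Since $\eta$ is arbitrary, $h(t)\to0$. ∎

## References

[BG] R. Bryant and P. Griffiths, *Reduction for constrained variational problems and $\int\frac12k^2\,ds$*, Amer. J. Math. 108 (1986), 525–570.

[CV] R. Choksi and M. Veneroni, *Global minimizers for the doubly-constrained Helfrich energy: the axisymmetric case*, arXiv:1202.1979.

[DKS] G. Dziuk, E. Kuwert and R. Schätzle, *Evolution of elastic curves in $\mathbb R^n$: existence and computation*, SIAM J. Math. Anal. 33 (2002), 1228–1245.

[DMRS] A. Dall'Acqua, M. Müller, F. Rupp and M. Schlierf, *Dimension reduction for Willmore flows of tori: fixed conformal class and analysis of singularities*, arXiv:2502.12606.

[DS] A. Dall'Acqua and A. Spener, *The elastic flow of curves in the hyperbolic plane*, arXiv:1710.09600.

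[E] S. Eichmann, *Improved long time existence for the Willmore flow of surfaces of revolution with Dirichlet data*, arXiv:2402.05580.

[EG] S. Eichmann and H.-Ch. Grunau, *Existence for Willmore surfaces of revolution satisfying non-symmetric Dirichlet boundary conditions*, Adv. Calc. Var. 12 (2019), 333–361.

[L] C.-C. Lin, *$L^2$-flow of elastic curves with clamped boundary conditions*, J. Differential Equations 252 (2012), 6414–6428.

[LS] J. Langer and D. A. Singer, *The total squared curvature of closed curves*, J. Differential Geom. 20 (1984), 1–22.

[MS] M. Müller and A. Spener, *On the convergence of the elastic flow in the hyperbolic plane*, arXiv:1901.03157.

[S1] M. Schlierf, *Singularities of the hyperbolic elastic flow: Convergence, quantization and blow-ups*, arXiv:2311.05978.

[S2] M. Schlierf, *On the convergence of the Willmore flow with Dirichlet boundary conditions*, arXiv:2303.05374.

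[S3] M. Schlierf, *Global existence for the Willmore flow with boundary via Simon's Li–Yau inequality*, arXiv:2402.07755.
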